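\documentclass[10pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\p}{\mathtt{p}}
\newcommand{\q}{\mathtt{q}}
\newcommand{\mv}{\rightsquigarrow}
\newcommand{\rep}{\mathrel{\triangleright}}
\newcommand{\TM}{\mathsf{TM}_\rho}
\newcommand{\NETS}{\mathsf{NETS}}
\newcommand{\VC}{\mathbf{VC}}

\title{Adequacy for the Geometry of Concurrent Interaction:\\
Handling All Reducts by Way of One Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Adequacy Theorem of Dal Lago, Tanaka and
Yoshimizu: a net of multiport interaction combinators and its multi-token
machine agree on both may- and must-termination. The original argument
compares the machines of successive reducts, and goes through
compositionality, soundness and standardisation. Ours keeps one machine
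fixed and gives each port of each reduct an address in it. Adequacy then
follows from a local invariant on addresses, checked once for each
interaction rule.
\end{abstract}

\section{Introduction}

The geometry of interaction~\cite{Girard,DR99} evaluates a net by sending
tokens through it, leaving the net itself unchanged. One token suffices for
Lafont's interaction combinators~\cite{Lafont}. In Mazza's \emph{multiport}
combinators~\cite{MazzaThesis}, a cell can belong to several redexes at once,
so a machine has to make choices and remember them. Dal Lago, Tanaka and
Yoshimizu~\cite{DTY} achieve this with many tokens. Each virtual copy of a
multiport cell sends out tokens in search of a partner, and a \emph{marriage}
records its choice.

Their main result is that this machine is \emph{adequate}
\cite[Theorem~2]{DTY}. It can halt exactly when the net can reach a normal
form without vicious circles. It can run forever exactly when the net can
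reduce forever or reach a vicious circle.

The proof in~\cite{DTY} changes machine at each reduction step. It builds a
labelled bisimulation for each rule, and relies on compositionality to place
the rule in a context. Weak bisimulations do not preserve divergence, so it
then rearranges computations into a standard form, and transports each kind
of fragment of a standard computation in both directions.

Is it necessary to change machine? We show that it is not. A port of a reduct
of $\rho$ can be described by a \emph{site}, namely a port of $\rho$ together
with a word lying on top of the token's first stack. Our invariant says that
each wire of the reduct is a route between two sites, which a token can follow
\emph{whatever lies deeper in its stacks}. Reduction concatenates wires, and
routes of this kind can be concatenated too. Hence the invariant is preserved,
and it tells us where every token will stop. It also detects divergence,
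because a vicious circle makes a stack grow without bound. The proof uses no
external transitions and never permutes a computation. No lemma of~\cite{DTY}
is assumed.

The rules of~\cite{DTY}, and its vicious circles, are defined by pictures. We
had access to the text of that paper but not to the pictures, so the symbolic
definitions in Sections~\ref{sec:nets} and~\ref{sec:machines} are reconstructed
from its descriptions, examples and proofs. Section~\ref{sec:discussion}
records the correspondence.

\subsection{Related Work}

The only earlier proof of the theorem we know is the one in~\cite{DTY}. We keep
two of its ideas: removing all $\gamma\gamma$ redexes before inspecting a net,
and following a token along a chain of $\gamma$ cells. Our
Lemma~\ref{lem:basic} also reproves elementary facts observed there.
Multi-token machines for other calculi appear in~\cite{DFHY,DFVY}. For the
single-token machine of the $\lambda$-calculus, Accattoli, Dal Lago and
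Vanoni~\cite{ADV} prove adequacy with a refinement of bisimulation, again
comparing runs before and after a reduction.

Reading the wires and redexes of a reduct as paths in the initial net is a
classical idea for deterministic systems. See~\cite{DR93,ADLR} for the
$\lambda$-calculus and~\cite{Lafont,Mazza09} for interaction combinators. Our
invariant adapts it to paths which depend on earlier choices. The way we
factor the $\gamma\delta$ rule comes from the $\eta$-equivalence of interaction
combinators~\cite{Lafont,FM,Mazza09}, although we use no result about that
equivalence.

\section{Multiport Interaction Combinators in Brief}\label{sec:nets}

This section fixes notation for nets and their reduction. Throughout, $a$
ranges over the letters $\p,\q$. Conjugation $w\mapsto\bar w$ exchanges the two
letters in a word, and $\epsilon$ is the empty word.

\subsection{Nets}

There are three kinds of cell:
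\begin{itemize}
\item a $\gamma$ cell $g$ has a principal port $g_0$ and auxiliary ports
  $g_\p,g_\q$;
\item a $\delta$ cell $d$ (called $\delta_2$ in~\cite{DTY}) has principal ports
  $d_i$ and auxiliary ports $d_{ij}$, where $i,j\in\{1,2\}$;
\item an $\varepsilon$ cell has just one port, which is principal.
\end{itemize}
A \emph{net} has finitely many cells and free ports, and its ports are paired
by \emph{wires}. We write $x^*$ for the port wired to $x$. A chain of wires
counts as one wire. Closed loops of wire are dropped, as they affect neither
reduction nor tokens.

Let $x$ be a principal port of a $\delta$ cell. Its \emph{principal path}
starts with $x_0=x$, and continues with $x_{k+1}=g_0$ whenever $x_k^*$ is an
auxiliary port of a $\gamma$ cell $g$. The path is infinite exactly when it
enters a cycle of $\gamma$ cells, and we then say that $x$ \emph{feeds a vicious
circle}. The set of nets having such a port is $\VC$.

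\subsection{Reduction}

To \emph{splice} two ports $y,y'$ is to delete them and wire $y^*$ to $y'^*$.
If $y^*=y'$, their wire simply disappears. Several splices are performed one
after the other. The transition system $\NETS$ has nets as states, and the
following rules.
\begin{itemize}
\item[$\gamma\gamma$:] Suppose $g_0$ is wired to $h_0$. Remove the two $\gamma$
  cells and this wire, and splice $g_a$ with $h_{\bar a}$ for both letters $a$.
\item[$\delta\delta$:] Suppose $d_i$ is wired to $e_k$, where $d\neq e$ are
  $\delta$ cells. Remove the two cells and this wire, and splice $d_{ij}$ with
  $e_{kj}$ for $j=1,2$. Each of the six other ports becomes the port of a new
  $\varepsilon$ cell.
\item[$\gamma\delta$:] Suppose $d_i$ is wired to $g_0$. First \emph{expand} $d$,
  replacing it by two $\delta$ cells $d^\p,d^\q$ and six $\gamma$ cells. Each
  port $y$ of $d$ becomes the principal port of one of these $\gamma$ cells,
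  say $h$. The port $h_a$ is wired to the port corresponding to $y$ on $d^a$ if
  $y$ was principal, and on $d^{\bar a}$ if $y$ was auxiliary. Then apply
  $\gamma\gamma$ to $g$ and the new cell at $d_i$.
\end{itemize}
The last rule counts as one step. It is the usual commutation, which leaves two
$\delta$ cells and five $\gamma$ cells. The conjugation appears because the
$\gamma$ cells on the two sides of $d$ point in opposite directions.

A $\gamma\gamma$ step decreases the number of cells. So every sequence of such
steps is finite, and every net reduces by them to a \emph{$\gamma\gamma$-normal}
net, one without $\gamma\gamma$ redexes.

\section{Multi-Token Machines}\label{sec:machines}

Fix a net $\rho$. Adequacy concerns its machine $\TM$ as a closed system, so we
only describe internal transitions.

\subsection{States}

A \emph{position} is a triple $(z,s,t)$, where $z$ is a port of $\rho$,
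$s\in\{\p,\q\}^*$ and $t\in\mathbb{N}^*$. It describes a token which has left
$z$ and is heading for $z^*$, carrying the stacks $s$ and $t$. The top of a
stack is on the right.

A \emph{site} is a pair $\sigma=(z,v)$ of a port of $\rho$ and a word
$v\in\{\p,\q\}^*$. We identify $z$ with $(z,\epsilon)$, and put
\[
\sigma[u,t]=(z,uv,t),\qquad \sigma^*=(z^*,\bar v),\qquad a\sigma=(z,av).
\]
One can think of $\sigma$ as a virtual port, which a token leaves at
$\sigma[u,t]$ and enters at $\sigma^*[u,t]$. We will freely use the identities
\[
\sigma^{**}=\sigma,\qquad (a\sigma)[u,t]=\sigma[ua,t],\qquad
(a\sigma)^*=\bar a(\sigma^*).
\]

A \emph{copy} is a pair $c=(d,w)$ of a $\delta$ cell of $\rho$ and a word
$w\in\{\p,\q\}^*$. Its \emph{ports} are the sites $c_i=(d_i,w)$, which are
principal, and $c_{ij}=(d_{ij},\bar w)$. Its \emph{children} are the two copies
$c^a=(d,aw)$. Thus
\begin{equation}\label{eq:children}
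(c^a)_i=a\,c_i,\qquad (c^{\bar a})_{ij}=a\,c_{ij}.
\end{equation}

A \emph{state} consists of a finite set of copies, their statuses, and the
positions of their tokens. A copy is either \emph{single}, or
\emph{$\gamma$-married at $i$}, or \emph{$\delta$-married at $i$}, where
$i\in\{1,2\}$. Each principal port of a single copy owns one token, and there
are no other tokens. (These are the marriage tokens of~\cite{DTY}, where
statuses are stored in additional, static tokens.) In the initial state
$s_\rho$, the copies are all the pairs $(d,\epsilon)$. They are single, and the
token of $c_i$ is at $c_i[\epsilon,\epsilon]$.

\subsection{Internal Transition Rules}

A transition is either a move or a marriage. A \emph{move} changes the position
of one token according to the relation $\mv$ given by the following rules.
\begin{itemize}
\item For each $\gamma$ cell $g$ of $\rho$,
\begin{equation}\label{eq:gamma}
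g_a^*[u,t]\mv g_0[ua,t],\qquad g_0^*[u\bar a,t]\mv g_a[u,t].
\end{equation}
\item For each copy $c$ which is $\delta$-married at $i$, and $j=1,2$,
\begin{equation}\label{eq:dmarried}
c_{ij}^*[u,t]\mv c_i[u,tj],\qquad c_i^*[u,tj]\mv c_{ij}[u,t].
\end{equation}
\item For each copy $c$ which is $\gamma$-married at $i$, and each port
$\sigma\neq c_i$ of $c$,
\begin{equation}\label{eq:gmarried}
\sigma^*[\epsilon,t]\mv c_i[\epsilon,t\,n_\sigma],\qquad
c_i^*[\epsilon,t\,n_\sigma]\mv\sigma[\epsilon,t],
\end{equation}
where the number $n_\sigma$ identifies $\sigma$ among these five ports.
\end{itemize}
A \emph{$\gamma$-position} is one of the form $g_0^*[\epsilon,t]$, with $g$ a
$\gamma$ cell of $\rho$. There are two kinds of \emph{marriage}.
\begin{itemize}
\item[$\delta\delta$:] Let $c\neq c'$ be single. Suppose the token of $c_i$ is at
  $(c'_k)^*[\epsilon,\epsilon]$ and the token of $c'_k$ is at
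  $c_i^*[\epsilon,\epsilon]$. Then $c$ and $c'$ become $\delta$-married, at $i$
  and $k$ respectively, and their four tokens are removed.
\item[$\gamma\delta$:] Let $c$ be single. Suppose the token of $c_i$ is at a
  $\gamma$-position. Then $c$ becomes $\gamma$-married at $i$, and its two
  tokens are removed. Its children are added as single copies, and each of
  their principal ports $\sigma$ gets a token at $\sigma[\epsilon,\epsilon]$.
\end{itemize}
A \emph{computation} is a sequence of transitions from $s_\rho$, and the states
on it are \emph{reachable}.

\subsection{Basic Properties}

In a given state, call a position \emph{waiting} if it is $\sigma^*[u,t]$ for a
port $\sigma$ of a single copy. Call it \emph{dead} if it is heading for a free
port or an $\varepsilon$ cell of $\rho$, or if it is $\sigma^*[u,t]$ for a port
$\sigma\notin\{c_i,c_{i1},c_{i2}\}$ of a copy $c$ which is $\delta$-married at
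$i$. A \emph{run} is a maximal $\mv$-sequence of positions, all statuses being
held fixed.

\begin{lemma}\label{lem:basic}
The following hold in every reachable state.
\begin{enumerate}
\item There is exactly one run from each position.
\item The $\gamma$-positions, the waiting positions and the dead positions form
  three disjoint sets, from which no move is possible. A waiting position
  $\sigma^*[u,t]$ determines $\sigma$ and $u$.
\item Instances of $\mv$ remain valid, and dead positions remain dead, in all
  later states.
\item The token of a port $\sigma$ lies on the run from
  $\sigma[\epsilon,\epsilon]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Points 1 and 2 can be read off the rules, once we know that a position heading
for a port $z$ of a $\delta$ cell $d$ concerns at most one copy. The words
naming the copies of $d$ form a binary tree under the suffix order, whose inner
nodes are exactly the $\gamma$-married copies. Let $s$ be the first stack of the
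position, conjugated if $z$ is principal. The position has the form
$\sigma^*[u,t]$ for a port $\sigma$ of $(d,w)$ iff $w$ is a suffix of $s$. In
that case $w$ determines $\sigma$ and $u$, and $u=\epsilon$ iff $w=s$. So
rule~\eqref{eq:gmarried} needs $s$ to be an inner node, while
rule~\eqref{eq:dmarried}, waiting and being dead need a leaf to be a suffix of
$s$. At most one leaf is a suffix of $s$, and none is if $s$ is an inner node.

Point 3 holds because a married copy never changes status. Point 4 follows,
since the token was created at $\sigma[\epsilon,\epsilon]$ and has only followed
$\mv$.
\end{proof}

\section{Adequacy}

Let $\mathbf{A}$ be a transition system, $S$ a state and $\mathbf{X}$ a set of
states. As in~\cite{DTY}, $\mathit{fin}^{\mathbf X}_{\mathbf A}(S)$ means that
$S$ can reach a normal form outside $\mathbf X$. Likewise,
$\mathit{inf}^{\mathbf X}_{\mathbf A}(S)$ means that $S$ starts an infinite
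sequence of transitions or can reach an element of $\mathbf X$.

\begin{theorem}[Adequacy]\label{thm:adequacy}
Every net $\rho$ satisfies
\[
\mathit{fin}^{\emptyset}_{\TM}(s_\rho)\iff\mathit{fin}^{\VC}_{\NETS}(\rho),
\qquad\qquad
\mathit{inf}^{\emptyset}_{\TM}(s_\rho)\iff\mathit{inf}^{\VC}_{\NETS}(\rho).
\]
\end{theorem}

We first define the invariant, then show that it is preserved and that it
determines the outcome of every token's run. The four implications come last.

\subsection{Representing Nets by States}

In a given state, write $\sigma\Rightarrow\tau$ if $\sigma[u,t]\mv^*\tau[u,t]$
for \emph{all} $u$ and $t$. This relation is reflexive and transitive. Taking
$ua$ for $u$ shows that $\sigma\Rightarrow\tau$ implies
$a\sigma\Rightarrow a\tau$.

A reachable state $S$ of $\TM$ \emph{represents} a net $\pi$, written
$S\rep\pi$, if some map $\lambda$ from the ports of $\pi$ to sites has the
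following properties.
\begin{itemize}
\item[(W)] For each port $x$ of $\pi$, we have
  $\lambda(x)\Rightarrow\lambda(x^*)^*$.
\item[(G)] For each $\gamma$ cell $g$ of $\pi$ and each letter $a$, we have
  $\lambda(g_a)^*\Rightarrow a\lambda(g_0)$ and
  $(a\lambda(g_0))^*\Rightarrow\lambda(g_a)$.
\item[(M)] For each $\gamma$ cell $g$ of $\pi$ and each $t$, the run from
  $\lambda(g_0)^*[\epsilon,t]$ ends in a $\gamma$-position.
\item[(D)] The $\delta$ cells of $\pi$ are in bijection with the single copies
  of $S$. If $d$ corresponds to $c$, then $\lambda(d_i)=c_i$ and
  $\lambda(d_{ij})=c_{ij}$.
\item[(E)] If $x$ is a free port of $\pi$ or the port of an $\varepsilon$ cell,
  then all positions $\lambda(x)^*[u,t]$ are dead.
\end{itemize}
Conditions (W) and (G) say that tokens can cross the wires and the $\gamma$
cells of $\pi$. Condition (M) says that they can also marry those $\gamma$
cells.

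The map $\lambda(z)=(z,\epsilon)$ shows that $s_\rho\rep\rho$: condition (G) is
rule~\eqref{eq:gamma}, and the others hold by definition. The conditions do not
mention where the tokens currently are, so moves preserve $\rep$, with the same
$\lambda$.

\subsection{Preservation Properties}

By (D), each $\delta\delta$ or $\gamma\delta$ redex of $\pi$ designates one or two
principal ports of single copies. A marriage of the same kind at these ports is
said to \emph{correspond} to the redex.

\begin{lemma}\label{lem:pres}
Suppose $S\rep\pi$ and $\pi\to\pi'$. If the step is $\gamma\gamma$, then
$S\rep\pi'$. If it is not, and $S\to S'$ is a corresponding marriage, then
$S'\rep\pi'$.
\end{lemma}

\begin{proof}
Every surviving port keeps its site. By Lemma~\ref{lem:basic}.3, existing
instances of (W), (G), (M) and (E) stay true. It remains to check (D), the new
wires and the new cells.

Splicing $y$ with $y'$ preserves (W) provided that
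\begin{equation}\label{eq:splice}
\lambda(y)^*\Rightarrow\lambda(y')\qquad\text{and}\qquad
\lambda(y')^*\Rightarrow\lambda(y).
\end{equation}
Indeed, the new wire, if there is one, satisfies
$\lambda(y^*)\Rightarrow\lambda(y)^*\Rightarrow\lambda(y')\Rightarrow\lambda(y'^*)^*$,
and symmetrically. Now consider the three rules, in the notation of
Section~\ref{sec:nets}.
\begin{itemize}
\item[$\gamma\gamma$:] By (G), (W) and (G) again,
\[
\lambda(g_a)^*\Rightarrow a\lambda(g_0)\Rightarrow a(\lambda(h_0)^*)
=(\bar a\lambda(h_0))^*\Rightarrow\lambda(h_{\bar a}).
\]
By symmetry we get~\eqref{eq:splice}. There are no new cells, and (D) is
unaffected. Note that we have not used (M) for $g$ or $h$.

\item[$\delta\delta$:] The copies of $d$ and $e$ are $\delta$-married in $S'$, at
$i$ and $k$. This gives (D), and also (E) for the six new $\varepsilon$ cells.
By~\eqref{eq:dmarried} and (W),
\[
\lambda(d_{ij})^*[u,t]\mv\lambda(d_i)[u,tj]\mv^*\lambda(e_k)^*[u,tj]
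\mv\lambda(e_{kj})[u,t].
\]
By symmetry we get~\eqref{eq:splice}.

\item[$\gamma\delta$:] Let $d$ correspond to $c$, which is $\gamma$-married at
$i$ in $S'$. Consider first the net in which $d$ has only been expanded. Give
$d^a$ the sites of the child $c^a$, so that (D) holds. If $h$ is a new $\gamma$
cell, then $\sigma=\lambda(h_0)$ is a port of $c$, and we put
\[
\lambda(h_a)=(a\sigma)^*.
\]
Then (G) holds for $h$ by reflexivity. By~\eqref{eq:children}, the port wired to
$h_a$ has site $a\sigma$, so (W) holds for the new wires by reflexivity too. If
$\sigma\neq c_i$, then~\eqref{eq:gmarried} and (W) give
\[
\sigma^*[\epsilon,t]\mv c_i[\epsilon,t\,n_\sigma]
\mv^*\lambda(g_0)^*[\epsilon,t\,n_\sigma],
\]
so $h$ inherits (M) from $g$. The expanded net thus satisfies every condition
in $S'$, except possibly (M) for the new cell facing $g$. The $\gamma\gamma$
case removes that cell without using (M).\qedhere
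\end{itemize}
\end{proof}

\subsection{Runs and Redexes}

Suppose $S\rep\pi$. By (D), the tokens of $S$ correspond to the principal ports
$x$ of the $\delta$ cells of $\pi$. The \emph{run of $x$} is the run from
$\lambda(x)[\epsilon,\epsilon]$. The token of $x$ lies on it, by
Lemma~\ref{lem:basic}.4.

\begin{lemma}\label{lem:runs}
Suppose $S\rep\pi$, and let $x,x'$ be principal ports of $\delta$ cells of $\pi$.
\begin{enumerate}
\item If $x^*$ is the principal port of a $\gamma$ cell, the run of $x$ ends in a
  $\gamma$-position.
\item If $x^*=x'$, the run of $x$ ends in $\lambda(x')^*[\epsilon,\epsilon]$.
\item If $x$ feeds a vicious circle, the run of $x$ is infinite.
\end{enumerate}
If $\pi$ is $\gamma\gamma$-normal, the three converses hold as well.
\end{lemma}

\begin{proof}
Let $x_0,x_1,\dots$ be the principal path of $x$. Put $u_0=\epsilon$, and
$u_{k+1}=u_ka$ when $x_k^*=g_a$. By (W) and (G), the run of $x$ passes through
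\[
\lambda(x_k)[u_k,\epsilon]\mv^*\lambda(x_k^*)^*[u_k,\epsilon]
\mv^*\lambda(x_{k+1})[u_{k+1},\epsilon],
\]
where the second part applies whenever $x_{k+1}$ exists. The word $u_k$ has
length $k$. So if the path is infinite, the run contains arbitrarily long
stacks and is infinite.

Otherwise, let $x_n$ be the last port of the path and let $y=x_n^*$. The run
reaches $P=\lambda(y)^*[u_n,\epsilon]$, and there are three cases.
\begin{itemize}
\item The port $y$ is free or belongs to an $\varepsilon$ cell. By (E), $P$ is
  dead and the run ends there.
\item The port $y$ belongs to a $\delta$ cell. By (D), $P$ is waiting and the run
  ends there. By Lemma~\ref{lem:basic}.2 and (D),
  $P=\lambda(x')^*[\epsilon,\epsilon]$ iff $y=x'$ and $n=0$.
\item The port $y$ is the principal port of a $\gamma$ cell. If $n=0$, the run
  ends in a $\gamma$-position by (M). If $n>0$, then $x_n$ and $y$ form a
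  $\gamma\gamma$ redex.
\end{itemize}
This proves the three statements. If $\pi$ is $\gamma\gamma$-normal, we have
found the outcome of the run in every case. The three kinds of final position
are disjoint, so the converses follow.
\end{proof}

\begin{proposition}\label{prop:sim}
Suppose $S\rep\pi$.
\begin{enumerate}
\item If $\pi\to\pi'$, then $S\to^*S'$ for some $S'\rep\pi'$. Unless the step is
  $\gamma\gamma$, the sequence $S\to^*S'$ is nonempty.
\item If $S\to S'$, then $\pi\to^*\pi'$ for some $\pi'$ with $S'\rep\pi'$. Unless
  the transition is a move, the sequence $\pi\to^*\pi'$ is nonempty.
\end{enumerate}
\end{proposition}

\begin{proof}
1. For a $\gamma\gamma$ step, take $S'=S$. For any other step, move the one or
two tokens of the redex to the ends of their runs. By Lemma~\ref{lem:runs},
these runs are finite and the corresponding marriage is then enabled. Let $S'$
be its result. In both cases Lemma~\ref{lem:pres} applies.

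2. For a move, take $\pi'=\pi$. For a marriage, first reduce $\pi$ by
$\gamma\gamma$ steps to a $\gamma\gamma$-normal net, which $S$ still represents
by Lemma~\ref{lem:pres}. The tokens which enable the marriage are at the ends
of their runs, by Lemma~\ref{lem:basic}. By the converses in
Lemma~\ref{lem:runs}, the marriage corresponds to a redex of this net. (In the
$\delta\delta$ case, the two cells are distinct because the two copies are.)
Reduce this redex and apply Lemma~\ref{lem:pres}.
\end{proof}

\subsection{The Four Implications}

\begin{proof}[Proof of Theorem~\ref{thm:adequacy}]
Start from $s_\rho\rep\rho$ and iterate Proposition~\ref{prop:sim}. We find that
every reduct of $\rho$ is represented by a reachable state, and that every
reachable state represents a reduct of $\rho$. By Lemma~\ref{lem:pres}, the
latter reduct can be chosen $\gamma\gamma$-normal.
\begin{itemize}
\item \emph{Convergence, from the machine to the net.} Let $S$ be a reachable
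state without transitions, and let $\pi$ be a $\gamma\gamma$-normal reduct which
it represents. By Proposition~\ref{prop:sim}.1, $\pi$ has no other redex either.
No token can move, so $\pi\notin\VC$ by Lemma~\ref{lem:runs}.3.

\item \emph{Convergence, from the net to the machine.} Let $\pi\notin\VC$ be a
normal reduct, and let $S\rep\pi$. By the converse of Lemma~\ref{lem:runs}.3,
each of the finitely many tokens has a finite run. Move them all to the ends of
their runs. The resulting state has no move and still represents $\pi$. Since
$\pi$ is normal, it has no marriage either, by Proposition~\ref{prop:sim}.2.

\item \emph{Divergence, from the machine to the net.} Take an infinite
computation. If it has infinitely many marriages,
Proposition~\ref{prop:sim}.2 turns it into an infinite reduction of $\rho$.
Otherwise it has only moves from some state $S$ on. One of the finitely many
tokens of $S$ moves infinitely often, so its run is infinite. By the converse
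of Lemma~\ref{lem:runs}.3, a $\gamma\gamma$-normal reduct represented by $S$
belongs to $\VC$.

\item \emph{Divergence, from the net to the machine.} An infinite reduction has
infinitely many steps other than $\gamma\gamma$, so
Proposition~\ref{prop:sim}.1 turns it into an infinite computation. If instead
$\rho\to^*\pi\in\VC$, let $S\rep\pi$. By Lemma~\ref{lem:runs}.3, some token of
$S$ can move forever.\qedhere
\end{itemize}
\end{proof}

\section{Discussion}\label{sec:discussion}

Our symbolic definitions rest on the following passages of the long version
of~\cite{DTY}, whose numbering we use in this list.
\begin{itemize}
\item A vicious circle must be fed by a $\delta$ cell. This is how the notion is
used in the example of Section~2.2 and in the proofs of Propositions~8 and~9.
\item The two marriages, and the reductions they imitate, are described in
Section~4.2. The conjugate stacks required by a $\delta\delta$ marriage appear in
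the proof of Theorem~1. The naming of copies, and the tokens created by a
$\gamma\delta$ marriage, appear in the proof of Lemma~7.
\item The moves through $\gamma$ cells and $\delta$-married copies are Lafont's,
the latter guarded by a status as Section~4.2 indicates. All moves come in
conjugate inverse pairs, as Lemma~5 states.
\item The proof of Lemma~7 works out a move from an auxiliary port through a
$\gamma$-married copy whose name is exactly the token's first stack. The same
lemma calls for such a move from the other principal port, where the reduct
also has a $\gamma$ cell.
\end{itemize}
The text leaves open how auxiliary ports are numbered and what all the values
$n_\sigma$ are. Our proof depends on neither choice.

Theorem~\ref{thm:adequacy} has the scope of the Adequacy Theorem stated
in~\cite{DTY}: it gives both equivalences for all nets, with or without free
ports. We have not reproved the compositionality and soundness of \emph{open}
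machines, which are of independent interest but which adequacy turns out not to
need. Nor have we treated the variant with $\varepsilon$ rules outlined in the
appendix of that paper.

\section{Conclusions}

We have derived the adequacy of multi-token machines from one relation between
the states of a fixed machine and the reducts of its net. Under this relation,
single copies are the $\delta$ cells of the reduct, and marriages are the
reduction steps involving them. Because the invariant holds for all contents of
the stacks below a site, it applies to a redex in any context, and each
interaction rule takes one short calculation.

\end{document}
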